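\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\prop}{\operatorname{P}}
\newcommand{\St}{\mathbf{St}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{NNRemark}{Remark}

\begin{document}

\title[One-cylinder surfaces by inclusion--exclusion]
{Counting one-cylinder square-tiled surfaces by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delecroix, Goujard, Zograf and Zorich found an exact formula and sharp
bounds for the contribution of one-cylinder square-tiled surfaces to
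the Masur--Veech volume of a stratum of Abelian differentials. We give
a short self-contained proof of both results, with the same constants.
The character theory of the symmetric group is replaced by one
inclusion--exclusion, in which the unwanted terms cancel under
conjugation by a transposition. The bounds then follow from one
integration by parts.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent\textbf{Masur--Veech volumes and $1$-cylinder surfaces.}
The Masur--Veech volume of a stratum $\cH$ of Abelian differentials
measures the growth of the number of square-tiled surfaces in $\cH$.
These surfaces decompose into horizontal cylinders, and those with a
single cylinder account for a definite part $c_1(\cH)$ of the volume.
V.~Delecroix, \'E.~Goujard, P.~Zograf and A.~Zorich expressed
$c_1(\cH)$ through characters of the symmetric group and bounded it
sharply from both sides \cite[Theorems~2.4 and~2.10]{DGZZ}. Together
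with the volume asymptotics of A.~Aggarwal~\cite{Aggarwal}, their bounds
show that in large genus the proportion of $1$-cylinder surfaces is
asymptotic to $1/\dim_\C\cH$.
\medskip

\noindent\textbf{Products of two long cycles.}
A $1$-cylinder surface is described by two cyclic orders on its
horizontal saddle connections, see~\cite{Delecroix}. One therefore has
to count the factorizations of a given permutation into two long
cycles. In~\cite{DGZZ} this is done with the Frobenius formula and the
values of all irreducible characters on a long cycle, and the bounds
are imported from a theorem of D.~Zagier~\cite{Zagier}. The appendix
to~\cite{DGZZ} by P.~Engel obtains $c_1(\cH)$ as an integral, using the
Murnaghan--Nakayama rule and a theorem of Kerov and Olshanski.

The same integral is G.~Boccara's formula~\cite{Boccara} for the number
of factorizations. For the approach through characters
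see~\cite{Stanley:81} and the recent account in \cite[\S2]{Desai}.
Combinatorial approaches are also known. The closest to ours in purpose
is that of R.~Cori, M.~Marcus and G.~Schaeffer~\cite{CMS}, who give a
bijective proof of an integral-free version of the formula; their
method is extended in~\cite{FR}. Other treatments rest on bijections
for colored factorizations~\cite{BDMS} or on recurrences for plane
permutations~\cite{Chen}.
\medskip

\noindent\textbf{Inclusion--exclusion with two extra letters.}
We prove the formula and the bounds of~\cite{DGZZ} without using any of
these results. The main step is a direct proof of Boccara's formula. We
add two auxiliary letters and write the condition ``the product is a
long cycle'' as an alternating sum over subsets. A subset that is not
invariant under the given permutation contributes zero, as one sees by
exchanging two letters. An invariant subset contributes a product of
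two factorials, up to sign. This argument needs no induction on the
cycle type and no auxiliary family of trees or maps. The only fact about
the symmetric group that it uses is that the sign is multiplicative.

The statements proved here are all known; our contribution is this
argument, which we have not seen elsewhere. Its starting
identity~\eqref{eq:sieve} is a special case of the cycle cancellation
familiar from combinatorial proofs of the matrix-tree
theorem~\cite{Chaiken}. The count of lengths, heights and twists
follows~\cite{DGZZ}, and the passage between hook characters and the
integral is standard \cite{Stanley:11,Desai}. The inequalities in
section~\ref{ss:bounds} are Zagier's. We prove them in full, but claim
no priority for that proof, since we know~\cite{Zagier}, as well
as~\cite{Boccara} and~\cite{CMS}, only through later accounts.
\medskip

\noindent\textbf{Structure of the paper.}
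Section~\ref{s:volumes} fixes the normalizations. The results are
stated in sections~\ref{ss:statements} and~\ref{ss:large:genus}. We pass
from surfaces to permutations in section~\ref{ss:surfaces}, count the
permutations in section~\ref{ss:count}, and estimate the answer in
section~\ref{ss:bounds}. Aggarwal's theorem enters only in
Corollary~\ref{cor:relative}, where, as in~\cite{DGZZ}, it supplies the
total volume. The results of~\cite{DGZZ} on quadratic differentials and
on individual connected components are not discussed.

\section{Square-tiled surfaces and volumes}
\label{s:volumes}

Let $m_1,\dots,m_r$ be non-negative integers with sum $2g-2$, where
$r\ge1$. The stratum $\cH=\cH(m_1,\dots,m_r)$ consists of Abelian
differentials on surfaces of genus $g$ with labeled zeroes
$P_1,\dots,P_r$ of orders $m_1,\dots,m_r$. A zero of order $0$ is a
marked point. We put
$$
\nu_i=m_i+1,\qquad n=\nu_1+\dots+\nu_r,\qquad d=\dim_\C\cH=n+1 .
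$$
The cone angle of the flat metric at $P_i$ is $2\pi\nu_i$.

A surface in $\cH$ is \emph{square-tiled} if its periods relative to
$\{P_1,\dots,P_r\}$ lie in $\Z\oplus i\Z$. Cutting such a surface along
its horizontal saddle connections leaves a union of flat cylinders with
integer perimeters and heights. Let $\cH_\Z(N)$ be the set of
square-tiled surfaces of area at most $N$, and let $\cH_{\Z,1}(N)$ be
the subset of those with exactly one cylinder. In the normalization
of~\cite{DGZZ}, the volume and the \emph{absolute} contribution of
$1$-cylinder surfaces are
\begin{equation}
\label{eq:def}
\Vol\cH=2d\lim_{N\to\infty}\frac{\card\cH_\Z(N)}{N^d}\,,
\qquad
c_1(\cH)=2d\lim_{N\to\infty}\frac{\card\cH_{\Z,1}(N)}{N^d}\,.
\end{equation}
The existence of the second limit is proved below. The \emph{relative}
contribution is $\prop_1(\cH)=c_1(\cH)/\Vol\cH$.

\section{Contribution of $1$-cylinder surfaces to the volume of a stratum}

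\subsection{Exact formula and bounds}
\label{ss:statements}

Fix a permutation $\nu$ of $E=\{1,\dots,n\}$ whose cycles
$C_1,\dots,C_r$ have lengths $\nu_1,\dots,\nu_r$, and set
$$
F(x)=\prod_{i=1}^r\big(x^{\nu_i}-(x-1)^{\nu_i}\big)\,.
$$
Let $\St_n\subset\C^n$ be the hyperplane of vectors whose coordinates
sum to zero, and let $\chi_j(\nu)$ be the trace of $\nu$ on
$\wedge^j\St_n$. These traces are needed only to put the answer in the
form given in~\cite{DGZZ}.

\begin{Theorem}[{\cite[Theorems 2.4 and B.4]{DGZZ}}]
\label{th:exact}
For every stratum $\cH=\cH(m_1,\dots,m_r)$ we have
\begin{align}
\label{eq:integral}
c_1(\cH)&=\frac{2\,\zeta(d)}{(m_1+1)\cdots(m_r+1)}\int_0^1F(x)\,dx\\
\label{eq:characters}
&=\frac{2\,\zeta(d)}{(m_1+1)\cdots(m_r+1)}\cdot
\frac1{n!}\sum_{j=0}^{n-1}j!\,(n-1-j)!\,\chi_j(\nu)\,.
\end{align}
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 2.10]{DGZZ}}]
\label{th:bounds}
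For every stratum without marked points, that is, with all $m_i\ge1$,
we have
\begin{equation}
\label{eq:bounds}
\frac{4\,\zeta(d)}{d+1}\ \le\
(m_1+1)\cdots(m_r+1)\cdot c_1(\cH)\ \le\
\frac{4\,\zeta(d)}{d-\frac{10}{29}}\,.
\end{equation}
\end{Theorem}

Theorem~\ref{th:exact} is proved in sections~\ref{ss:surfaces}
and~\ref{ss:count}, and Theorem~\ref{th:bounds} in
section~\ref{ss:bounds}.

\begin{Example}
For the principal stratum $F(x)=(2x-1)^{2g-2}$, and for the minimal
stratum $F(x)=x^{2g-1}+(1-x)^{2g-1}$. Thus~\eqref{eq:integral} gives
$$
c_1(\cH(1,\dots,1))=\frac{\zeta(4g-3)}{2^{2g-3}(2g-1)}\,,
\qquad
c_1(\cH(2g-2))=\frac{2\,\zeta(2g)}{g(2g-1)}\,,
$$
which is \cite[Corollary~2.6]{DGZZ}. The principal strata attain the
lower bound in~\eqref{eq:bounds}. The upper bound is attained by
$\cH(2,2,2)$, for which $d=10$ and $\int_0^1F(x)\,dx=29/140$.
\end{Example}

\subsection{Behavior in large genera}
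\label{ss:large:genus}

Aggarwal~\cite{Aggarwal} proved that
$$
(m_1+1)\cdots(m_r+1)\cdot\Vol\cH(m_1,\dots,m_r)\to4
\quad\text{as }g\to\infty\,,
$$
uniformly over all partitions of $2g-2$ into positive parts $m_i$.

\begin{Corollary}[{\cite[Corollary 2.12]{DGZZ}}]
\label{cor:relative}
As $g\to\infty$, the product $d\cdot\prop_1(\cH)$ tends to $1$
uniformly over all strata of genus $g$ without marked points.
\end{Corollary}

\begin{proof}
Divide~\eqref{eq:bounds} by $(m_1+1)\cdots(m_r+1)\Vol\cH$ and multiply
by $d$. Since $d\ge2g$ and $\zeta(d)\to1$, both bounds tend to $1$
uniformly.
\end{proof}

\subsection{From surfaces to pairs of long cycles}
\label{ss:surfaces}

A permutation of a finite set is \emph{long} if it has a single cycle.
We compose permutations from right to left. Denote by $p(\nu)$ the
proportion of the $(n-1)!$ long permutations $\sigma$ of $E$ for which
$\nu\sigma$ is also long.

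\begin{Proposition}
\label{pr:surfaces}
The limit defining $c_1(\cH)$ exists and equals
$2\zeta(d)\,p(\nu)/(\nu_1\cdots\nu_r)$.
\end{Proposition}

\begin{proof}
On a $1$-cylinder square-tiled surface, exactly $\nu_i$ horizontal
saddle connections leave $P_i$ to the right. Number them by the elements
of $C_i$ so that a counterclockwise turn by $2\pi$ around $P_i$ takes
$j$ to $\nu(j)$. Each surface has $\nu_1\cdots\nu_r$ such numberings.

Every horizontal saddle connection appears once on the bottom of the
cylinder and once on the top. Let $\sigma(j)$ be the successor of $j$
along the bottom, read from left to right. At the right endpoint of $j$,
a clockwise turn by $\pi$ takes $j$ to its successor along the bottom,
and a counterclockwise turn by $\pi$ takes $j$ to its successor along
the top. The latter is therefore $\nu\sigma(j)$. Hence both $\sigma$ and
$\nu\sigma$ are long.

A numbered surface thus gives the following data: the permutation
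$\sigma$; the positive integer lengths $\lambda_1,\dots,\lambda_n$ of
the saddle connections, with sum $w$; the positive integer height $h$;
and the twist in $\Z/w\Z$, which is the horizontal offset between the
two copies of saddle connection~$1$. Conversely, such data prescribe a
cylinder and a gluing of its top to its bottom. By the same turning
rule, the zeroes of the glued surface correspond to the cycles $C_i$ and
have angles $2\pi\nu_i$. So the data are in bijection with isomorphism
classes of numbered surfaces.

Since $w\binom{w-1}{n-1}=n\binom wn$, the number of data with area
$wh\le N$ is
$$
(n-1)!\,p(\nu)\sum_{wh\le N}w\binom{w-1}{n-1}
=n!\,p(\nu)\sum_{h\ge1}\binom{\lfloor N/h\rfloor+1}{d}
=\left(\frac{p(\nu)\,\zeta(d)}{d}+o(1)\right)N^d .
$$
The last step is dominated convergence, the $h$-th binomial coefficient
being at most $(N/h)^d$.

Two different numberings of one surface give the same data only if an
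automorphism permutes the saddle connections non-trivially. This forces
$n\ge2$ and $\lambda_j=\lambda_k$ for some $j\ne k$. The number of such
data is $O\big(\sum_{wh\le N}w^{n-1}\big)=O(N^{d-1})$, which is
negligible. It remains to divide by $\nu_1\cdots\nu_r$ and to
apply~\eqref{eq:def}.
\end{proof}

\subsection{Counting pairs of long cycles by inclusion--exclusion}
\label{ss:count}

\begin{Proposition}[Boccara's formula]
\label{pr:count}
For every permutation $\nu$ of $E$ we have
\begin{equation}
\label{eq:count}
p(\nu)=\sum_{\substack{U\subseteq E\\ \nu(U)=U}}
\sgn(\nu|_U)\,\frac{|U|!\,(n-|U|)!}{(n+1)!}
=\int_0^1F(x)\,dx\,.
\end{equation}
\end{Proposition}

\begin{proof}
\textit{Two extra letters.}
Adding a fixed letter to $\nu$ does not change $p(\nu)$. Indeed, the
long permutations of the larger set arise, once each, by inserting the
new letter into one of the $n$ arrows $j\mapsto\sigma(j)$ of a long
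$\sigma$. This inserts it into the arrow $j\mapsto\nu\sigma(j)$ of the
product, whose number of cycles stays the same. We add two fixed letters
$a$ and $b$. Then $(n+1)!\,p(\nu)$ is the number of long permutations
$\sigma$ of $E\cup\{a,b\}$ for which $\nu\sigma$ is long.
\smallskip

\textit{Inclusion--exclusion.}
Call a subset $U\subseteq E$ \emph{adapted} to a permutation $\tau$ of
$E\cup\{a,b\}$ if
$$
\tau(U\cup\{a\})=U\cup\{b\}\,.
$$
Renaming the value $b$ as $a$ turns this bijection into a permutation
$\tau_U$ of $U\cup\{a\}$. We claim that
\begin{equation}
\label{eq:sieve}
\sum_{U\text{ adapted to }\tau}(-1)^{|U|}\sgn(\tau_U)=
\begin{cases}1&\text{if $\tau$ is long,}\\0&\text{otherwise.}\end{cases}
\end{equation}
If $U$ is adapted, the sequence $\tau(a),\tau^2(a),\dots$ stays in $U$
until it reaches $b$. So the sum is empty unless $a$ and $b$ lie in the
same cycle of $\tau$. When they do, an adapted set consists of the
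letters strictly between $a$ and $b$ on the way from $a$ to $b$,
together with an arbitrary collection of the other cycles. If the
collection has $k$ cycles, then $\tau_U$ has $k+1$ cycles on $|U|+1$
letters, and the term equals $(-1)^k$. The sum over all collections is
$1$ if there are no other cycles and $0$ otherwise. This
proves~\eqref{eq:sieve}.

Now put $\tau=\nu\sigma$ and sum~\eqref{eq:sieve} over all long
$\sigma$. The total is $(n+1)!\,p(\nu)$. A fixed set $U$ is adapted to
$\nu\sigma$ exactly when
\begin{equation}
\label{eq:adapted}
\sigma(U\cup\{a\})=\nu^{-1}(U)\cup\{b\}\,.
\end{equation}
We compute the contribution of each $U$.
\smallskip

\textit{Non-invariant sets.}
If $\nu(U)\ne U$, choose $u\in U\setminus\nu^{-1}(U)$ and let
$t=(a\ u)$. This transposition preserves $U\cup\{a\}$ and fixes every
letter on the right-hand side of~\eqref{eq:adapted}. Hence
$\sigma\mapsto t\sigma t$ is an involution on the long permutations
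satisfying~\eqref{eq:adapted}, and $t\sigma t=\sigma t$ on
$U\cup\{a\}$. The involution replaces $\tau_U$ by $\tau_U\,t$, so it
reverses the sign. The contribution of $U$ is zero.
\smallskip

\textit{Invariant sets.}
If $\nu(U)=U$, then~\eqref{eq:adapted} says that $U$ is adapted to the
long permutation $\sigma$. In other words,
$$
\sigma=(a,\ \text{the letters of }U,\ b,\ \text{the letters of }E\setminus U)\,,
$$
with both lists in any order. There are $|U|!\,(n-|U|)!$ such $\sigma$.
For each of them $\tau_U=\nu\,\sigma_U$, where $\sigma_U$ is a cycle of
length $|U|+1$. So each term equals $\sgn(\nu|_U)$, and the first
equality in~\eqref{eq:count} follows.

For the second equality, use the Beta integral
\begin{equation}
\label{eq:beta}
\int_0^1x^k(1-x)^l\,dx=\frac{k!\,l!}{(k+l+1)!}
\end{equation}
with $k=n-|U|$ and $l=|U|$. An invariant set $U$ is a union of cycles of
$\nu$. In the integrand, a cycle $C_i$ outside $U$ gives the factor
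$x^{\nu_i}$, and a cycle inside $U$ gives, with its sign, the factor
$(-1)^{\nu_i-1}(1-x)^{\nu_i}=-(x-1)^{\nu_i}$. The sum over $U$ of these
products is $F(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Propositions~\ref{pr:surfaces} and~\ref{pr:count}
give~\eqref{eq:integral}. Computing cycle by cycle, we see that $F(x)$
is the determinant of $x\operatorname{Id}+(1-x)\nu$ on $\C^n$. This
operator fixes the vector $(1,\dots,1)$, so it has the same determinant
on $\St_n$. Therefore
$$
F(x)=\sum_{j=0}^{n-1}\chi_j(\nu)\,x^{n-1-j}(1-x)^j ,
$$
and~\eqref{eq:beta} turns~\eqref{eq:integral}
into~\eqref{eq:characters}.
\end{proof}

\subsection{Estimating the integral}
\label{ss:bounds}

\begin{proof}[Proof of Theorem~\ref{th:bounds}]
Put $c=19/29$. By~\eqref{eq:integral}, and since $d=n+1$, we have to
prove
\begin{equation}
\label{eq:zagier}
\frac2{n+2}\le\int_0^1F(x)\,dx\le\frac2{n+c}\,.
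\end{equation}
We have $F(1-x)=(-1)^{m_1+\dots+m_r}F(x)=F(x)$, so the integral equals
$2\int_{1/2}^1F(x)\,dx$. For $x\in[\frac12,1]$ let $z=(1-x)/x\in[0,1]$.
Then
$$
F(x)=x^n\prod_{i=1}^r\big(1-(-z)^{\nu_i}\big),
\qquad\text{where all }\nu_i\ge2 .
$$

\textit{Lower bound.}
The product has at most $n/2$ factors, each at least $1-z^2$. Hence
$F(x)\ge x^n(1-z^2)^{n/2}=(2x-1)^{n/2}$, and integration gives the left
inequality in~\eqref{eq:zagier}.
\smallskip

\textit{Upper bound.}
Write $n=3s+e$ with $e\in\{0,1,2\}$. A factor with even $\nu_i$ lies
between $0$ and $1$. There are at most $s$ factors with odd $\nu_i$,
each at most $1+z^3$. Hence $F(x)\le x^n(1+z^3)^s=x^eQ^s$, where
$Q=1-3x+3x^2$. It suffices to show that for all $n=3s+e\ge0$
\begin{equation}
\label{eq:A}
A_n:=2\int_{1/2}^1x^eQ^s\,dx\le\frac2{n+c}\,.
\end{equation}
Since $(2x-1)Q'=4Q-1$, we have
$$
\big((2x-1)\,x^eQ^s\big)'=(4s+2e+2)\,x^eQ^s-e\,x^{e-1}Q^s-s\,x^eQ^{s-1}.
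$$
Integrating over $[\frac12,1]$ gives
\begin{equation}
\label{eq:recursion}
(4s+2e+2)\,A_n=2+e\,A_{n-1}+s\,A_{n-3}\,,
\end{equation}
where terms with zero coefficient are omitted. The first ten values are
as follows.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccccccc}
n&0&1&2&3&4&5&6&7&8&9\\ \hline
A_n&1&\frac34&\frac7{12}&\frac12&\frac{13}{32}&\frac{163}{480}&
\frac3{10}&\frac{83}{320}&\frac{307}{1344}&\frac{29}{140}\\
2/A_n-n&2&\frac53&\frac{10}7&1&\frac{12}{13}&\frac{145}{163}&
\frac23&\frac{59}{83}&\frac{232}{307}&\frac{19}{29}
\end{array}
$$
Every entry in the last row is at least $c$, so~\eqref{eq:A} holds for
$n\le9$. For $n\ge10$, induction and~\eqref{eq:recursion} give
\begin{align*}
(4s+2e+2)\cdot\frac{n+c}2\,A_n
&\le(n+c)\left(1+\frac e{n+c-1}+\frac s{n+c-3}\right)\\
&=4s+2e+c+\frac e{n+c-1}+\frac{3s}{n+c-3}\\
&\le4s+2e+c+\frac n{n+c-3}\,.
\end{align*}
Here $c<2/3$, and $n/(n+c-3)<4/3$ because $n\ge10>12-4c$. The last line
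is thus less than $4s+2e+2$, which proves~\eqref{eq:A}.
\end{proof}

\begin{NNRemark}
The assumption $m_i\ge1$ in Theorem~\ref{th:bounds} cannot be dropped. A
marked point increases $d$ without changing $F$, and the upper bound
fails for $\cH(2,0)$.
\end{NNRemark}

\end{document}
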